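\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{GMSW as a peak detector of gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\sl The gravimagnetic shock wave (GMSW) is studied with the coupled Einstein and magnetohydrodynamic equations, at leading order in the inverse magnetization, with shocks and shock heating included. For a thick plasma layer we prove that the plasma radiates only while the strain exceeds both the GMSW threshold and all its own earlier values. The emitted pulse and the transmitted gravitational wave are found in closed form. The absorbed fraction of the energy is $\rho\sin^2\lambda$, where $\lambda$ is the Gertsenshtein mixing angle and $\rho$ is the share of the energy carried by the record rises of the strain. A sinusoidal train of $n$ periods loses less than $1/(4n)$ of its energy.}
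\end{abstract}

\section{Introduction}

A gravitational wave (GW) crossing a magnetic field turns partly into an electromagnetic wave, which is far easier to detect. In vacuum the converted fraction of the energy is $\sin^2\lambda$, where
\begin{equation}\label{lambda}
\lambda=\frac{\sqrt G}{c^2}\int H\,dx
\end{equation}
and $H$ is the transverse field in Gaussian units \cite{gz}. The linear theory for a plasma is also well developed \cite{mk}.

Ignat'ev found that the response of a highly magnetized plasma is nonlinear even for a weak GW \cite{gmsw}. His exact solution of relativistic magnetohydrodynamics (MHD) depends only on the retarded time. It becomes singular where the strain $\beta$ reaches $1/(2\alpha^2)$, with $\alpha^2=H^2/4\pi(\varepsilon+p)$. This singularity, the GMSW, appears when $\Upsilon=2\alpha^2\max\beta\ge1$. In \cite{source,review} the back reaction was described by an energy balance model. The conclusions were that a GW with $\Upsilon\gg1$ is almost entirely absorbed, and that GMSW explain the giant pulses of the Crab pulsar. The model was later extended to anisotropic plasmas and mixed polarization \cite{ext}. As \cite{review} stresses, it cannot replace a solution of the coupled Einstein and MHD equations.

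The closest approaches to that problem are the following. Ignatyev and Chepkunova \cite{ic} studied a semibounded plasma without back reaction. They obtained a first-order equation for the cold case, and found numerically that the field flattens where its invariant would become negative. K\"allberg, Brodin and Bradley \cite{kbb}, building on \cite{bms}, derived coupled equations for a smooth cold flow and the GW, and solved them for weak nonlinearity. Steepening was studied in \cite{fb}, and particular waves were integrated numerically in \cite{isv}. Shocks and plateaus in freely propagating magnetosonic waves are treated in \cite{monster}. To our knowledge, the coupled problem has not been solved above the threshold.

Here we solve it for a thick layer, a generic waveform and a general equation of state. Section 2 is a leading-order expansion of the usual kind. Section 3 contains a proof concerning the resulting equations, valid for every piecewise smooth flow with shocks. As is customary in shock dynamics, we work in this class of flows without proving an existence theorem.

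\section{Self-consistent equations of GMSW}

We put $c=1$, $B=H/\sqrt{4\pi}$, $u=t-x$, $v=t+x$, and measure $u$ in units of $1/\omega$, the inverse GW frequency. The GW has polarization ${\bf e}_+$ and the field points along $y$, which is the case of greatest effect \cite{source}. The metric is
\begin{equation}
g=N\,du\,dv-L^2\left(e^{2\beta}dy^2+e^{-2\beta}dz^2\right),
\end{equation}
where $N,L,\beta$ depend on both $u$ and $v$. The plasma has four-velocity $U^u=N^{-1/2}w$, $U^v=N^{-1/2}/w$, comoving field $B$, and enthalpy density $h=\varepsilon+p$. We assume $0\le p\le\varepsilon$, and that the sound speed obeys $0\le c_s\le c_0<1$. Define
\[
P=N^{1/2}Le^{-\beta}Bw,\quad Z=w^{-2},\quad Q=PZ,\quad W=NL^2hw^2,\quad \kappa=\frac{\varepsilon-p}{\varepsilon+p}.
\]
In flat space $P$ and $Q$ are the difference and the sum of the laboratory magnetic and electric fields.

The components $T^{uu},T^{uv},T^{vv}$ of the energy-momentum tensor, multiplied by $N^2L^2$, are $W+e^{2\beta}P^2$, $\kappa WZ$ and $WZ^2+e^{2\beta}Q^2$. The transverse pressures are $p\mp B^2/2$. Conservation of magnetic flux, momentum and energy gives
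\begin{align}
&P_u+Q_v=0,\label{e1}\\
&(W+e^{2\beta}P^2)_u+(\kappa WZ)_v=2\beta_ve^{2\beta}PQ+WZ\,\Gamma_v,\label{e2}\\
&(\kappa WZ)_u+(WZ^2+e^{2\beta}Q^2)_v=2\beta_ue^{2\beta}PQ+WZ\,\Gamma_u,\label{e3}
\end{align}
where $\Gamma_a=\kappa N_a/N-2(1-\kappa)L_a/L$. The Einstein evolution equations are
\begin{align}
&(L^2\beta_u)_v+(L^2\beta_v)_u=-2\pi Ge^{2\beta}PQ,\label{e4}\\
&(L^2)_{uv}=2\pi G\kappa WZ,\qquad
(\ln N)_{uv}=\frac{2L_uL_v-2\pi GWZ}{L^2}-2\beta_u\beta_v.\label{e5}
\end{align}

The wave train occupies $0\le u\le u_1$, and the layer occupies $0\le v\le v_1$. On the front $u=0$ we prescribe $\beta=0$, $N=w=1$, $B=B_0(v)$ and $h=h_0(v)$, so that $\alpha^2=B_0^2/h_0$. There $L=L_0(v)>0$ obeys the constraint
\begin{equation}\label{focus}
L_0''=-\pi G(B_0^2+h_0)L_0,\qquad L_0(0)=1.
\end{equation}
On $v=0$ there is no incoming electromagnetic wave, so $Q=B_0(0)$. The incoming strain is
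\[
\beta=\delta\,f(u),\qquad \delta=\frac1{2\alpha^2(0)},\qquad f(0)=0 .
\]
Thus $f$ is the waveform in units of the threshold, and $\Upsilon=\max f$.

\paragraph{Highly magnetized plasma.}
Let $\delta\to0$ with $f$, $\lambda$ and $\delta v_1$ fixed. Then $\beta$, $W/P^2$ and $\partial_v$ are $O(\delta)$, while $GB^2=O(\delta^2)$. No smallness is assumed for $Q/P-1$. By (\ref{e1}) and (\ref{e5}), the quantities $N$, $L$, $P$ equal $1$, $L_0$, $P_0=L_0B_0$ up to $O(\delta)$. We eliminate $P_u$ between (\ref{e1}) and (\ref{e2}), and keep the leading terms in (\ref{e3}) and (\ref{e4}):
\begin{gather*}
2P_0Q_v=(W+2P_0^2\beta)_u,\qquad (L_0\beta_u)_v=-\pi GB_0Q,\\
(Q^2)_v+(\kappa WQ/P_0)_u=2P_0Q\beta_u .
\end{gather*}
Each omitted term is smaller by at least one power of $\delta$. With $I=\int_0^{v_1}B_0\,dv$, introduce
\[
s=\frac1I\int_0^vB_0\,dv,\qquad F=\frac{L_0\beta}{\delta},\qquad q=\frac{Q}{\delta I},\qquad m=\frac{W}{2\delta L_0B_0^2}.
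\]
Since $dv=2dx$ along a ray, $\sqrt{\pi G}\,I$ is the angle (\ref{lambda}). On $0\le u\le u_1$, $0\le s\le1$ we obtain
\begin{align}
&q_s=(m+F)_u,\label{a}\\
&F_{us}=-\lambda^2q,\label{b}\\
&(q^2/2)_s+(\kappa mq)_u=qF_u,\label{c}
\end{align}
with the data
\begin{equation}\label{data}
F(u,0)=f(u),\qquad F(0,s)=0,\qquad 0<q\le\mu\ \text{ on } u=0\text{ and on } s=0 .
\end{equation}
Here $\mu$ is any upper bound for $L_0B_0/(\delta I)$. For a uniform layer of thickness $\ell$ this quantity is $\alpha^2/(\omega\ell)$, the ratio of the coherence length to the thickness. We call the layer {\em thick} if $\mu\ll1$.

In a common unit, the gravitational and electromagnetic energies of the wave train are
\begin{equation}\label{energies}
\int F_u^2\,du\qquad\text{and}\qquad\lambda^2\int q^2\,du .
\end{equation}

The vacuum strain varies along a ray as $1/L_0$. Hence $m(0,s)=L_0/(2\delta\alpha^2)$ is the ratio of the entry value of $\Upsilon$ to its local value. In the theorem we take $\Upsilon$ to be constant across the layer, or more generally
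\begin{equation}\label{const}
|m(0,s)-1|\le\mu .
\end{equation}
The profile $B_0(v)$ is otherwise arbitrary. For a homogeneous plasma with $L_0'(0)=0$ we have $m(0,s)=1+O(\lambda^2)$, so this case is included when $\lambda$ is small.

For $\lambda=0$ and $q_s=0$, Eq.~(\ref{a}) gives $m=1-2\alpha^2\beta$, the governing function of \cite{gmsw} for a weak GW. For a smooth cold flow on a uniform background the system reduces to Eqs.~(39), (40) of \cite{kbb}.

\paragraph{Characteristics and shocks.}
In a smooth region (\ref{a}) and (\ref{c}) give $qm_u+(\kappa mq)_u=0$. At fixed $s$ we have $h\propto mq$, so this reads $2\varepsilon_u=hq_u/q$. Also $p_u=c_s^2\varepsilon_u$. For a barotropic plasma this is an identity. Otherwise it follows from entropy conservation, $S_u=-ZS_v=O(\delta)$. Therefore $m_u=-\gamma mq_u/q$ with $\gamma=(1-c_s^2)/2$, and (\ref{a}) becomes
\begin{equation}\label{char}
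\frac{dq}{ds}=F_u\qquad\text{along the curves } u=X(s),\quad \frac{dX}{ds}=\frac{\gamma m}{q}.
\end{equation}

We call a flow {\em admissible} if it has three properties:
\begin{itemize}
\item $q$ and $m$ are positive and piecewise smooth.
\item Eqs.~(\ref{a}) and (\ref{c}) hold in integral form across the jumps. These are the jump conditions of (\ref{e1})--(\ref{e3}) at leading order, and they include shock heating.
\item The shocks obey the Lax condition: characteristics run into them and never out. Thus from any point off the shocks a characteristic can be followed back to $u=0$ or $s=0$ without meeting a shock.
\end{itemize}
Below, pointwise statements refer to points off the shocks.

For example, let $p=k\varepsilon$, so that $\gamma=\kappa/(1+\kappa)$. Label the side of smaller $u$ by 1 and put $\hat q=(q_1+q_2)/2$. The jump conditions give the shock speed
\[
\frac{du}{ds}=\frac{\kappa m_1}{\kappa q_2+\hat q}=\frac{\kappa m_2}{\kappa q_1+\hat q}.
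\]
It lies below $\gamma m_1/q_1$ and above $\gamma m_2/q_2$ exactly when $q_2>q_1$. So the Lax condition says that the shock compresses the plasma.

\section{GMSW in a thick layer}

We begin with a bound that holds for any thickness and any density profile.

\begin{lemma}
Let $A=\max(0,\max f')$. Every admissible flow with the data (\ref{data}) satisfies
\begin{equation}\label{bound}
0<q\le\mu+sA,\qquad 0\le f'-F_u\le\lambda^2(\mu+A).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{b}), $F_u=f'-\lambda^2\int_0^sq\,ds\le f'$. Integrating (\ref{char}) from the boundary gives the bound on $q$. This in turn bounds $f'-F_u$.
\end{proof}

Now introduce the {\em running maximum} of the waveform above the threshold,
\begin{equation}
M(u)=\max\Big\{1,\ \max_{0\le u'\le u}f(u')\Big\},
\end{equation}
and put
\begin{equation}\label{sol}
\bar q=M'(u)\,\frac{\sin\lambda s}{\lambda},\qquad
\bar F=f(u)-\big(M(u)-1\big)(1-\cos\lambda s).
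\end{equation}
For $\lambda=0$ the first formula means $\bar q=sM'$.

\begin{theorem}
Let $f\in C^2[0,u_1]$ with $f(0)=0$, and suppose that $f''\neq0$ wherever $f'=0$ and $f\ge1$. Let $0\le\lambda\le\pi$. Then every admissible flow obeying (\ref{data}) and (\ref{const}) satisfies, as $\mu\to0$,
\begin{equation}\label{thm}
\|q-\bar q\|_{L^2(0,u_1)}=o(1),\qquad \|F_u-\bar F_u\|_{L^2(0,u_1)}=\lambda^2\,o(1).
\end{equation}
The convergence is uniform in $s$, in $\lambda$, in the choice of the flow, and in the equation of state at given $c_0$.
\end{theorem}

For uniform $B_0$ the restriction $\lambda\le\pi$ excludes nothing, because by (\ref{focus}) the front focuses before $\lambda$ reaches $\pi$. The proof uses two standard tools, the action along backward characteristics and the relative energy \cite{dafermos}.

\begin{proof}
Take any sequence of flows with $\mu\to0$. Constants $C$ depend only on $f$ and $c_0$. By the Lemma, $q\le C$ and $dq/ds\le f'\le C$ along characteristics.

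{\em An identity along characteristics.} Put
\[
\bar m=M-f\ge0,\qquad \Phi(u,s)=\int_0^u(q-\bar q)\,du' .
\]
The functions $\bar q,\bar F,\bar m$ satisfy (\ref{a}) and (\ref{b}), with $\bar m(0)=1$. We subtract these equations from those of the flow and integrate in $u$:
\begin{equation}\label{Phi}
\Phi_s=m-\bar m+R,\qquad R=1-m(0,s)-\lambda^2\int_0^s\Phi\,ds' .
\end{equation}
Also $|\Phi_u|\le C$ and $\Phi(u,0)=o(1)$. Along a characteristic $m\,ds=q\,dX/\gamma$, and therefore
\begin{equation}\label{key}
d\Phi=(\chi q-\bar q)\,dX+(R-\bar m)\,ds,\qquad 3\le\chi=1+1/\gamma\le C .
\end{equation}
Here $dX\ge0$. The unknown $m$, which records the heating by earlier shocks, has dropped out.

Call a point $a$ {\em good} if $\Phi\to0$ uniformly on $[0,a]\times[0,1]$. Then $R\to0$ there too. Since $|\Phi_u|\le C$, a limit of good points is good. Call $a$ {\em quiet} if $\sup_s q(a,s)\to0$. The point $0$ is good and quiet.

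{\em Division of the waveform.} Call $b$ a {\em crest} if $f(b)=M(b)$ and $f'(b)=0$. At a crest $f''<0$, so there are finitely many. Hence $[0,u_1]$ splits into finitely many intervals of two kinds.
\begin{itemize}
\item In a {\em gap} $(a,b)$ we have $f<M$ and $\bar q=0$. A gap starts at $0$ or at a crest. It ends at $u_1$, at a crest, or at the start of a record interval.
\item In a {\em record interval} $[a,b]$ we have $f=M$, with $f'>0$ on $[a,b)$. It ends at a crest or at $u_1$.
\end{itemize}

{\em Step 1. If a gap starts at a good and quiet point $a$, then $q\to0$ uniformly on $[a,b']\times[0,1]$ for every $b'<b$. Consequently $b$ is good.}

If $a$ is a crest, then $f'\le0$ on a short interval to its right. There $q$ does not increase along characteristics, and these come from $u=a$ or $s=0$. So $q\to0$ there, and we may move $a$ slightly to the right. We can thus assume that $\bar m\ge m_0>0$ on $[a,b']$.

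Consider a strip $a\le u\le a+\xi$ with $a+\xi\le b'$. In it $|\Phi|\le C\xi+o(1)$, so $|R|\le C\xi+o(1)$. Follow the characteristic back from a point $(u,s)$ of the strip until it meets $u=a$ or $s=0$. Let $\tau$ be the interval of $s$ that this takes. At the starting point $q$ and $\Phi$ are $o(1)$, so $q\le C\tau+o(1)$ along the whole curve. Integrating (\ref{key}) gives
\[
\Phi(u,s)\le(C\xi-m_0)\,\tau+o(1).
\]
On the other hand, $\Phi_u=q>0$ in the strip, so $\Phi(u,s)\ge\Phi(a,s)=o(1)$. Choose $\xi$ with $C\xi\le m_0/2$. Then $\tau=o(1)$, and hence $q=o(1)$, uniformly in the strip. So $a+\xi$ is good and quiet. The admissible width $\xi$ depends only on $m_0$ and $C$, and finitely many such steps reach $b'$.

{\em Step 2. A good crest $b$ is quiet.}

In the strip $b-\xi\le u\le b$ we have
\[
|f'|\le C\xi,\qquad \bar q\le C\xi,\qquad \bar m\le f(b)-f\le C\xi^2 .
\]
So $q$ gains at most $C\xi$ along a characteristic inside the strip. If the backward characteristic from $(b,s)$ reaches $s=0$ inside the strip, then $q(b,s)\le\mu+C\xi$.

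Otherwise it crosses the whole strip. Since $b$ is good, (\ref{key}) then gives $\int\chi q\,dX\le C\xi^2+o(1)$. Hence $q\le C\xi+o(1)/\xi$ at some point of the crossing, and a bound of the same form holds at $(b,s)$. In both cases $\limsup\,\sup_s q(b,s)\le C\xi$, and $\xi$ is arbitrary.

{\em Step 3. If a record interval $[a,b]$ starts at a good point, then $q-\bar q\to0$ in $L^2(a,b)$, uniformly in $s$. Consequently $b$ is good.}

Put $r=q-\bar q$ and $\phi=F_u-\bar F_u=-\lambda^2\int_0^sr\,ds'$. On this interval $\bar q_s=\bar F_u$. Moreover $\bar q\ge0$, because $\lambda\le\pi$. Subtracting $\bar q$ times (\ref{a}) from (\ref{c}) gives
\begin{equation}\label{rel}
(r^2/2)_s+\big[(\kappa q+\bar q)m\big]_u=r\phi+\bar q_um .
\end{equation}
This holds in integral form across shocks, since $\bar q$ is $C^1$ here. The two terms on the right obey
\begin{gather*}
\int_0^sr\phi\,ds'=-\frac{\lambda^2}{2}\Big(\int_0^sr\,ds'\Big)^2\le0,\\
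\bar q_u=\frac{f''}{f'}\,\bar q\le K\bar q,\qquad K=\sup_{[a,b)}\frac{\max(f'',0)}{f'} .
\end{gather*}
The constant $K$ is finite, because $f''<0$ near $b$ whenever $f'(b)=0$.

Fix $s$ and put $J(u)=\int_0^s(\kappa q+\bar q)\,m\,ds'\ge0$. Integrating (\ref{rel}) over $[a,u]\times[0,s]$ gives
\[
\frac12\int_a^ur^2(u',s)\,du'+J(u)\le\frac12\mu^2u_1+J(a)+K\int_a^uJ\,du' .
\]
Since $\bar m(a)=0$ and $a$ is good, (\ref{Phi}) yields
\[
J(a)\le C\int_0^sm(a,s')\,ds'=C\Big[\Phi(a,s)-\Phi(a,0)-\int_0^sR\,ds'\Big]=o(1).
\]
Gronwall's inequality completes the step.

{\em Conclusion.} Starting from $u=0$, the three steps carry us through all the intervals in turn. In a gap $q$ is bounded and tends to zero uniformly away from the right end, so it tends to zero in $L^2$. Together with Step 3 this proves the first relation in (\ref{thm}). The second follows from $F_u-\bar F_u=-\lambda^2\int_0^s(q-\bar q)\,ds'$. The sequence of flows was arbitrary, so the convergence is uniform.
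\end{proof}

\section{Regularities of GMSW}

The theorem gives the following laws for a thick layer. None of them depends on the equation of state.

\begin{enumerate}
\item {\em The threshold is sharp.} A pulse survives in the limit if and only if $\Upsilon>1$, apart from the endpoint $\lambda=\pi$ discussed in item 5. The field is finite at every depth by (\ref{bound}). The singularity of \cite{gmsw} is replaced by growth with depth, even without back reaction.

\item {\em The plasma is a peak detector.} For a uniform layer with $\lambda\ll1$, the electric field of the outgoing pulse is
\begin{equation}
E(t)=B_0\,\ell\ \frac{d}{dt}\max\Big\{\frac1{2\alpha^2},\ \max_{t'\le t}\beta(t')\Big\},
\end{equation}
where $t$ is the retarded time. The pulse is unipolar, and its time integral measures the greatest strain reached so far. The effect differs from clipping the negative half of each oscillation, since a rise that sets no record produces no pulse. A damped oscillation gives one pulse. A growing one gives a pulse before each crest above the threshold.

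\item {\em Absorption.} By (\ref{energies}), (\ref{sol}) and (\ref{thm}), the GW loses the fraction
\begin{equation}\label{eta}
\eta=\rho\sin^2\lambda+\lambda^2o(1),\qquad \rho=\frac{\int M'^2\,du}{\int f'^2\,du}
\end{equation}
of its energy. To this accuracy all of it goes into the electromagnetic pulse. Since $\rho\le1$, the plasma never improves on conversion in vacuum. Nearly complete absorption requires both $\lambda\approx\pi/2$ and $\rho\approx1$, as for a steep rise followed by a slow fall. Contrary to \cite{source,review}, the condition $\Upsilon\gg1$ is not sufficient.

\item {\em A sinusoidal train.} Let $f=\Upsilon\sin u$ for $n$ periods, with $\Upsilon>1$ and $n$ fixed as $\mu\to0$. The only record interval is $\arcsin(1/\Upsilon)\le u\le\pi/2$. There is a single pulse, of duration $\omega^{-1}\arccos(1/\Upsilon)$. This confirms the quarter-period bound of \cite{source} and gives the exact value. Furthermore,
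\begin{equation}
\rho=\frac1{2\pi n}\left[\arccos\frac1\Upsilon-\frac1\Upsilon\sqrt{1-\frac1{\Upsilon^2}}\,\right]<\frac1{4n}.
\end{equation}

\item {\em The transmitted GW.} Outside the record intervals the slope of the waveform is unchanged. After the last record, $F$ is shifted by the constant $-(\Upsilon-1)(1-\cos\lambda)$, a gravitational memory.

At $\lambda=\pi/2$ the outgoing waveform is $f-M+1\le1$. The strain is then held below the threshold, as \cite{review} anticipated. But this happens by a shift of the oscillations and costs only the fraction $\rho$ of the energy.

At $\lambda=\pi$ the pulse has given all its energy back. The outgoing waveform is $f-2(M-1)$, in which every record rise has become a fall. Up to sign and the threshold, this is the transform introduced by Pitman for Brownian paths \cite{pitman}.
\end{enumerate}

\section{GMSW in the magnetosphere of the pulsar NP 0532}

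The bound (\ref{bound}) needs neither a thick layer nor constant $\Upsilon$. In physical variables it reads
\[
Q\le\max(L_0B_0)+I\max\dot\beta ,
\]
where $\dot\beta$ is the time derivative of the incoming strain. The energy flux corresponding to the second term is at most $\lambda^2$ times the peak flux of the GW. In a uniform layer $B^2$ can grow at most by the factor $1+2\ell\max\dot\beta/c$.

A magnetosphere is not a plane layer, so what follows are order-of-magnitude estimates. We take the values of \cite{source} for the Crab pulsar: surface field $H_*=10^{12}$~G, radius $R_*=1.2\cdot10^6$~cm, $\beta\le10^{-8}$, $\omega\le2\cdot10^4$~s$^{-1}$ and $\ell\le2\cdot10^8$~cm. For a dipole field,
\[
\lambda\approx\frac{\sqrt G\,H_*R_*}{2c^2}\approx2\cdot10^{-7},\qquad
\frac{2\ell\max\dot\beta}{c}\lesssim3\cdot10^{-6}.
\]
The converted fraction of the GW power is therefore at most of order $10^{-14}$--$10^{-13}$. The induced wave falls off as $1/r$ and the dipole as $1/r^3$, which raises the relative disturbance of the field to about $10^{-4}$ at $r=2\cdot10^8$~cm. The identification of the giant pulses with GMSW rests on a brightening by a factor of about 60 through the growth of $H^2$, and these estimates do not support it.

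The obstacle is general. A developed GMSW needs $\ell\dot\beta/c\sim\Upsilon/\mu\gg1$. An unbeamed source of luminosity $\mathcal L$ gives only $r\dot\beta/c\sim(G\mathcal L/c^5)^{1/2}$, which is small. The regime of Section 3 therefore requires a GW whose front stays nearly plane over a distance much longer than $c/\dot\beta$.

Three extensions remain open: oblique fields, layers in which $\Upsilon$ varies strongly, and an error estimate for the expansion of Section 2.

\end{document}
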